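\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\DeclareMathOperator{\nec}{ne}
\DeclareMathOperator{\nest}{nest}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\down}{down}

\title[The minimum number of ascents]{On the minimum number of ascents over 01-fillings of skew shapes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We ask how few increasing chains of length $2$ a $01$-filling with a given
number of $1$'s can have. For every Ferrers or skew shape, in any dimension, we
show that the minimum is attained when the $1$'s form a skew shape, and we
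deduce an exact convex minimization formula. This solves asymptotically, at
every density, Kleitman's problem on comparable pairs in grids of fixed
dimension and the problem of minimizing crossings in two-layer drawings with a
given number of edges. We also find the exact minimum number of $k$-nestings in
a graph with $n$ vertices and $m$ edges.
\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
Let $G$ be a simple graph on $[n]:=\{1,\ldots,n\}$. A \emph{$k$-nesting} of $G$
is a set of $k$ edges $(i_1,j_1),\ldots,(i_k,j_k)$ with
$i_1<\cdots<i_k<j_k<\cdots<j_1$, and $\nest_k(G)$ is the number of such sets.
The adjacency matrix of $G$ is a $01$-filling of a triangular Ferrers shape. In
it, the $2$-nestings become \emph{ascents}, that is, pairs of $1$'s one of
which lies strictly above and strictly to the right of the other.

Kasraoui~\cite{Ka} proved that ascents and descents have a symmetric joint
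distribution over the fillings of a moon polyomino with at most one $1$ per
column, and he computed this distribution. He also showed, by looking at the
largest values of the two statistics, that the symmetry fails for arbitrary
$01$-fillings. For arbitrary fillings, most of the theory concerns those which
avoid chains of a given length (see e.g.\ \cite{CP,DW,Jo,Kr,Ru}). In
particular, one knows how many $1$'s force an ascent. In this paper we take up
the next question: \emph{how many ascents are forced by $m$ ones?}

This question has appeared in two other forms. First, the ascents in a filling
of a rectangle are the crossings of a bipartite graph drawn on two parallel
lines. Angelini, Da~Lozzo, F\"orster and Schneck~\cite{An} proved a crossing
lemma for such drawings, and its best constant was recently found
in~\cite{Pa}. For the $n\times n$ square this gives about $m^3/(6n^2)$ ascents,
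which is asymptotically sharp when $n\ll m\ll n^2$.

Second, ascents are essentially the comparable pairs in a product of two
chains. Kleitman~\cite{Kl} proved that, among the subsets of given size of a
Boolean lattice, those closest to the middle rank have the fewest comparable
pairs, and Samotij~\cite{Sa} extended this to longer chains. Products of longer
chains were considered in~\cite{BW,NSS}, and there the middle ranks are not
always optimal~\cite{BPW}.

We answer the question for all Ferrers and skew shapes, for all $m$, and in all
dimensions. To our knowledge, the answer was not known, even asymptotically,
for a square filled with a fixed positive density.

\subsection{The main results}
Our proof does not need the rows to be totally ordered, so we index them by a
finite poset $P$ and read $u<v$ as ``row $v$ is above row $u$''. A \emph{cell}
is a pair $(u,j)\in P\times\mathbb Z$. We write
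\[
(u,j)\preceq(v,j')\ \text{ if } u\leq v,\ j\leq j',\qquad
(u,j)\prec(v,j')\ \text{ if } u<v,\ j<j'.
\]
A \emph{skew shape} is a set
\[
T=\{(u,j):\alpha_u<j\leq\beta_u\},
\]
where $\alpha\leq\beta$ are order-reversing maps from $P$ to $\mathbb Z$. When
$P$ is a chain these are the usual skew shapes in French notation, and
$\alpha=0$ gives the Ferrers shapes. When $P=[n]^{d-1}$ we get $d$-dimensional
shapes, among them the grid $[n]^d$.

We identify a $01$-filling of $T$ with the set $F\subseteq T$ of cells
containing a $1$. An \emph{ascent} of $F$ is a pair $p\prec q$ in $F$. In the
plane, the rectangle spanned by such a pair always lies in $T$, so this agrees
with the definition of~\cite{Ka}. Let $\nec_2(F)$ be the number of ascents, and
set
\[
\mu(T,m)=\min\{\nec_2(F):F\subseteq T,\ |F|=m\}.
\]
Finally, let $\omega(t)=\sum_{r\geq1}(t-r)_+$, where $t_+=\max(t,0)$. This
function is convex, vanishes for $t\leq1$, and equals $\binom t2$ at the
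positive integers.

\begin{thm}\label{thm:main}
For any skew shape $T$ and any $0\leq m\leq|T|$, the minimum $\mu(T,m)$ is
attained by a filling which is itself a skew shape. Moreover,
\begin{equation}\label{eq:main}
\mu(T,m)=\min\ \sum_{u<v}\omega(b_v-a_u),
\end{equation}
where the minimum is over all integers
$\alpha_u\leq a_u\leq b_u\leq\beta_u$ $(u\in P)$ such that
$\sum_u(b_u-a_u)=m$.
\end{thm}

The statistic $\nec_2$ is an indefinite quadratic form in the entries of the
filling, whereas the sum in \eqref{eq:main} is convex and has two variables per
row. This lets us solve the problem for large shapes.

Fix $d\geq2$, order $I=[0,1]^{d-1}$ coordinatewise, and let $\alpha\leq\beta$
be order-reversing maps from $I$ to $[0,1]$. Let $T_n$ be the skew shape with
$P=[n]^{d-1}$, $\alpha_u=\lfloor n\alpha(u/n)\rfloor$ and
$\beta_u=\lfloor n\beta(u/n)\rfloor$. For measurable maps $a,b:I\to[0,1]$, put
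$\vol(a,b)=\int_I(b-a)$ and
\begin{gather*}
J(a,b)=\frac12\iint_{x\leq y}\big(b(y)-a(x)\big)_+^2\,dx\,dy,\\
D(y)=\int_{x\leq y}\big(b(y)-a(x)\big)_+dx,\qquad
U(x)=\int_{y\geq x}\big(b(y)-a(x)\big)_+dy.
\end{gather*}
A \emph{band} is a pair of order-reversing maps with
$\alpha\leq a\leq b\leq\beta$. We identify it with the region of $[0,1]^d$
between the graphs of $a$ and $b$. For a band, $J$ is the measure of the set of
pairs $p\leq q$ in the region, $D(y)$ is the volume of its part below the point
$(y,b(y))$, and $U(x)$ is the volume of its part above the point $(x,a(x))$.

We call a band \emph{balanced} if there is a number $\lambda$ such that, almost
everywhere,
\begin{equation}\label{eq:bal}
\begin{aligned}
&D\leq\lambda,\quad\text{with equality where } b<\beta,\\
&U\leq\lambda,\quad\text{with equality where } a>\alpha.
\end{aligned}
\end{equation}

\begin{thm}\label{thm:limit}
Let $0<\delta<\vol(\alpha,\beta)$. Up to null sets, there is exactly one
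balanced band $(a,b)$ of volume $\delta$, and it is the only band of this
volume which minimizes $J$. If $m_n/n^d\to\delta$, then
\[
\mu(T_n,m_n)=\big(J(a,b)+o(1)\big)\,n^{2d}.
\]
\end{thm}

For the triangular shape we obtain a closed formula, valid for chains of any
length. The \emph{length} of an edge $(i,j)$ is $j-i$. Let
$\ell_1\leq\ell_2\leq\cdots$ be the lengths of the edges of the complete graph
on $[n]$, so that each $\ell\in[n-1]$ occurs $n-\ell$ times.

\begin{thm}\label{thm:nest}
For any $k\geq1$, every simple graph $G$ on $[n]$ with $m$ edges satisfies
\[
\nest_k(G)\geq\sum_{r=1}^m\binom{\ell_r-1}{2k-2}.
\]
Equality holds when $G$ consists of $m$ shortest edges.
\end{thm}

Theorem~\ref{thm:main} is proved in Section~2 and Theorem~\ref{thm:limit} in
Section~3. In Section~4 we apply them to grids and to two-layer drawings, and
we prove Theorem~\ref{thm:nest}. Section~5 describes what our method leaves
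open.

\section{Proof of Theorem~\ref{thm:main}}

The idea is to translate all the holes of an optimal filling at once. The
ascents between holes are then unchanged, and the rest of the count is a
concave function of the translation.

\subsection{Notation}
A set $S$ of cells is \emph{convex} if $p\preceq z\preceq q$ and $p,q\in S$
imply $z\in S$. Every skew shape is convex. For $F\subseteq T$, let
\[
\hull(F)=\{z:\ p\preceq z\preceq q\text{ for some }p,q\in F\}.
\]
This is the smallest convex set containing $F$, so it lies in $T$. The cells of
$\hull(F)\setminus F$ are the \emph{holes} of $F$.

\begin{prop}\label{prop:convex}
Every convex set $S\subseteq T$ has the form $\{(u,j):a_u<j\leq b_u\}$, where
$a$ and $b$ are order-reversing and $\alpha\leq a\leq b\leq\beta$.
\end{prop}

\begin{proof}
Let $s_u$ be the number of cells of $S$ in row $u$, and set
\[
b_u=\max\big(\{\alpha_u\}\cup\{j:(v,j)\in S\text{ for some }v\geq u\}\big),
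\qquad a_u=b_u-s_u.
\]
Then $b$ is order-reversing and $\alpha\leq b\leq\beta$. If $s_u>0$, convexity
shows that the cells of $S$ in row $u$ are consecutive and that the last one is
$(u,b_u)$. Hence $S$ has the stated form and $\alpha\leq a\leq b$.

Suppose that $u<v$ and $a_v>a_u$. Then
$b_u\geq b_v\geq a_v>a_u\geq\alpha_v$. Therefore $(u,a_u+1)\in S$, and
$(w,b_v)\in S$ for some $w\geq v$. The cell $(v,a_u+1)$ lies between these two,
so it belongs to $S$. This contradicts $a_v>a_u$.
\end{proof}

\subsection{Two properties of holes}
Fix $T$ and $m$. Call a filling with $m$ ones \emph{optimal} if it has
$\mu(T,m)$ ascents. Call it \emph{tight} if it is optimal and its hull has the
smallest size among the optimal fillings.

\begin{prop}\label{prop:ends}
If $F$ is tight, then no hole of $F$ is the first or the last cell of its row
in $\hull(F)$.
\end{prop}

\begin{proof}
Suppose the hole $z=(u,j)$ is the last cell of its row in $\hull(F)$. Some cell
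of $F$ is $\preceq z$, while $(u,j+1)\notin\hull(F)$. Hence
\begin{equation}\label{eq:empty}
F\text{ has no cell }(v,j')\text{ with }v\geq u\text{ and }j'>j.
\end{equation}
Some cell of $F$ is also $\succeq z$, and by \eqref{eq:empty} it has the form
$q=(v,j)$ with $v>u$. Choose such a $q$ with $v$ maximal, and let
$F'=(F\setminus\{q\})\cup\{z\}$.

By \eqref{eq:empty}, $z$ is not the lower cell of any ascent of $F'$. Moreover,
$p\prec z$ implies $p\prec q$. Thus $\nec_2(F')\leq\nec_2(F)$, and $F'$ is
optimal. Since $F'\subseteq\hull(F)$, we have $\hull(F')\subseteq\hull(F)$. By
\eqref{eq:empty} and the choice of $v$, no cell of $F'$ is $\succeq q$, so
$q\notin\hull(F')$. This contradicts the tightness of $F$.

The case of a first cell follows by reversing the orders of $P$ and
$\mathbb Z$.
\end{proof}

For a set $S$ and a cell $z$, let $c_S(z)$ be the number of $p\in S$ such that
$p\prec z$ or $z\prec p$.

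\begin{prop}\label{prop:second}
If $S\subseteq T$ is convex and $(u,j)\in S$, then
\[
c_S(u,j-1)+c_S(u,j+1)\geq2\,c_S(u,j).
\]
\end{prop}

\begin{proof}
Let $\down(i)$ (resp., $\up(i)$) be the number of cells $(w,i)\in S$ with $w<u$
(resp., $w>u$). For every $i$ we have
$c_S(u,i+1)-c_S(u,i)=\down(i)-\up(i+1)$. The left side of the inequality minus
the right side is therefore
\[
\big(\down(j)-\down(j-1)\big)+\big(\up(j)-\up(j+1)\big).
\]
If $w<u$ and $(w,j-1)\in S$, then $(w,j-1)\preceq(w,j)\preceq(u,j)$ gives
$(w,j)\in S$. So the first term is nonnegative. If $w>u$ and $(w,j+1)\in S$,
then $(u,j)\preceq(w,j)\preceq(w,j+1)$ gives $(w,j)\in S$. So the second term
is nonnegative too.
\end{proof}

\subsection{Sliding the holes}

\begin{prop}\label{prop:noholes}
A tight filling has no holes.
\end{prop}

\begin{proof}
Let $F$ be tight, $S=\hull(F)$ and $H=S\setminus F$. For every $K\subseteq S$,
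inclusion--exclusion gives
\begin{equation}\label{eq:incl}
\nec_2(S\setminus K)=\nec_2(S)-\sum_{z\in K}c_S(z)+\nec_2(K).
\end{equation}
Let $H^+$ and $H^-$ be the translates of $H$ by one column to the right and to
the left. By Proposition~\ref{prop:ends} they lie in $S$, so
$F^\pm=S\setminus H^\pm$ are fillings of $T$ with $m$ ones. Since
$\nec_2(H^\pm)=\nec_2(H)$, equation \eqref{eq:incl} and
Proposition~\ref{prop:second} give
\[
\nec_2(F^+)+\nec_2(F^-)\leq2\nec_2(F).
\]
Hence $F^+$ and $F^-$ are both optimal. As $\hull(F^+)\subseteq S$ and $F$ is
tight, we get $\hull(F^+)=S$. Thus $F^+$ is tight, with hull $S$ and set of
holes $H^+$.

Repeating the argument, we find that every translate of $H$ to the right lies
in the finite set $S$. So $H$ is empty.
\end{proof}

The two moves used above are shown below on a $3\times3$ square. The first
arrow slides the hole, and the second is the exchange of
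Proposition~\ref{prop:ends}. The fillings have $7$, $7$ and $5$ ascents.
\[
\begin{array}{|c|c|c|}\hline1&1&1\\\hline1&&1\\\hline1&1&1\\\hline\end{array}
\quad\longrightarrow\quad
\begin{array}{|c|c|c|}\hline1&1&1\\\hline1&1&\\\hline1&1&1\\\hline\end{array}
\quad\longrightarrow\quad
\begin{array}{|c|c|c|}\hline1&1&\\\hline1&1&1\\\hline1&1&1\\\hline\end{array}
\]

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a,b$ be as in \eqref{eq:main} and let $F=\{(u,j):a_u<j\leq b_u\}$. An
ascent $(u,j)\prec(v,j')$ of $F$ satisfies $a_u<j<j'\leq b_v$. Hence
\begin{equation}\label{eq:count}
\nec_2(F)\leq\sum_{u<v}\omega(b_v-a_u),
\end{equation}
and $\mu(T,m)$ is at most the right side of \eqref{eq:main}.

If $a$ and $b$ are order-reversing, then $u<v$ and $a_u<j<j'\leq b_v$ imply
$j\leq b_u$ and $j'>a_v$. In this case \eqref{eq:count} is an equality. By
Propositions~\ref{prop:noholes} and~\ref{prop:convex}, a tight filling is of
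this kind, and both assertions follow.
\end{proof}

\begin{rmk}\rm
If real values are allowed in \eqref{eq:main}, we get a linear program. Its
value $\mu^*(T,m)$ satisfies
\[
\mu^*(T,m)\leq\mu(T,m)\leq\mu^*(T,m+|P|)
\]
whenever $m+|P|\leq|T|$. The second inequality follows from a standard rounding
(cf.~\cite{Mu}). Take a real optimum for $m+|P|$ and replace each variable $t$
by $\lfloor t+\tau\rfloor$, with a single $\tau$ uniform in $[0,1)$. Each
difference of two variables is rounded up or down and keeps its mean. Since
$\omega$ is affine between consecutive integers, the expected value of the sum
is unchanged. The resulting filling has at least $m$ ones, and we apply
\eqref{eq:count}.
\end{rmk}

\section{The minimum over large shapes}

We now prove Theorem~\ref{thm:limit}. We use the standard facts that
order-reversing maps $I\to[0,1]$ are continuous almost everywhere and form a
compact subset of $L^1(I)$.

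Let $\mathcal K$ be the convex set of all pairs of measurable maps with
$\alpha\leq a\leq b\leq\beta$, and let
\[
\varphi(\delta)=\inf\{J(a,b):(a,b)\in\mathcal K,\ \vol(a,b)=\delta\}.
\]
On pairs of $[0,1]$-valued maps, $J$ is convex and Lipschitz for the $L^1$
norm. In particular $\varphi$ is convex. Also $\varphi(0)=J(\alpha,\alpha)=0$.

\begin{prop}\label{prop:conv}
Under the assumptions of Theorem~\ref{thm:limit}, we have
$\mu(T_n,m_n)/n^{2d}\to\varphi(\delta)$, and the infimum $\varphi(\delta)$ is
attained by a band.
\end{prop}

\begin{proof}
Given integers $a_u\in[0,n]$ for $u\in[n]^{d-1}$, let $\hat a$ be the step
function equal to $a_u/n$ on the cube of side $1/n$ with top corner $u/n$. The
step functions of the two boundaries of $T_n$ tend to $\alpha$ and $\beta$ in
$L^1$. We have
\begin{equation}\label{eq:scale}
\begin{aligned}
n^{-d}\sum_u(b_u-a_u)&=\vol(\hat a,\hat b),\\
n^{-2d}\sum_{u<v}\omega(b_v-a_u)&=J(\hat a,\hat b)+O(1/n).
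\end{aligned}
\end{equation}
Indeed, $\omega(t)=t_+^2/2+O(n)$ for $|t|\leq n$, and only a proportion
$O(1/n)$ of the pairs $(u,v)$ agree in some coordinate.

Let $(a,b)\in\mathcal K$ have volume $\delta$. Average $na$ and $nb$ over each
small cube, round down, and replace the results by the nearest points of
$[\alpha_u,\beta_u]$. This gives integers $a_u\leq b_u$ whose step functions
tend to $a$ and $b$ in $L^1$. By $o(n^d)$ changes of one unit we can make
$\sum(b_u-a_u)$ equal to $m_n$, keeping the constraints and the limits. By
\eqref{eq:main} and \eqref{eq:scale},
$\limsup\mu(T_n,m_n)/n^{2d}\leq\varphi(\delta)$.

Conversely, Section~2 provides order-reversing minimizers in \eqref{eq:main}.
From any subsequence we can extract one along which their step functions
converge in $L^1$. Up to a null set the limit is a band $(a,b)$ of volume
$\delta$. Along this subsequence, $\mu(T_n,m_n)/n^{2d}$ tends to
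$J(a,b)\geq\varphi(\delta)$. Both assertions follow.
\end{proof}

\begin{prop}\label{prop:kkt}
A band of volume $\delta$ satisfies $J(a,b)=\varphi(\delta)$ if and only if it
is balanced. One number $\lambda>0$ serves in \eqref{eq:bal} for all such
bands.
\end{prop}

\begin{proof}
The derivative of $J$ at $(a,b)$ in the direction of $(a',b')\in\mathcal K$ is
\[
\int_I\big(D\,(b'-b)-U\,(a'-a)\big).
\]
By convexity, $(a,b)$ minimizes $J-\lambda\vol$ over $\mathcal K$ if and only
if, for almost every $x$, the point $(s,t)=(a(x),b(x))$ minimizes
\begin{equation}\label{eq:lin}
(D(x)-\lambda)\,t+(\lambda-U(x))\,s
\quad\text{over}\quad\alpha(x)\leq s\leq t\leq\beta(x).
\end{equation}
A balanced band has this property, so it minimizes $J$ among the pairs of the
same volume.

Conversely, let $(a,b)$ be a band of volume $\delta$ with
$J(a,b)=\varphi(\delta)$. There is an interior point of $I$ at which $a$ and
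$b$ are continuous and $a<b$, so $\varphi(\delta)>0$. Fix a subgradient
$\lambda$ of $\varphi$ at $\delta$. Then $\lambda\geq\varphi(\delta)/\delta>0$,
and $(a,b)$ minimizes $J-\lambda\vol$.

Consider a point $x$ at which $(a(x),b(x))$ minimizes \eqref{eq:lin}. If
$a(x)<b(x)$, we may vary $s$ and $t$ separately, and we obtain \eqref{eq:bal}
at $x$. If $a(x)=b(x)$, monotonicity gives $D(x)=U(x)=0<\lambda$. Minimality
then forces $a(x)=\alpha(x)$ and $b(x)=\beta(x)$, so \eqref{eq:bal} holds
again.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Only uniqueness remains. Let $(a,b)$ and $(a',b')$ be balanced bands of volume
$\delta$, with the same $\lambda>0$. Both minimize $J$, hence so does their
midpoint. This forces
\begin{equation}\label{eq:same}
\big(b(y)-a(x)\big)_+=\big(b'(y)-a'(x)\big)_+
\quad\text{for almost all }x\leq y.
\end{equation}
In particular the two bands have the same function $U$. Let $x$ be an interior
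point at which the four maps are continuous. Letting the two variables in
\eqref{eq:same} tend to $x$, we get $b(x)-a(x)=b'(x)-a'(x)$. So, almost
everywhere, we may put $h=a'-a=b'-b$.

For almost every $x$, one of two cases occurs. If $U(x)<\lambda$, then
$a(x)=a'(x)=\alpha(x)$ and $h(x)=0$. If $U(x)=\lambda$, then the set
\[
Y_x=\{y\geq x:b(y)>a(x)\}
\]
has measure at least $\lambda$, and \eqref{eq:same} gives $h(y)=h(x)$ for
almost every $y\in Y_x$.

Write $|x|$ for the sum of the coordinates of $x$, and choose $\varepsilon>0$
with $\varepsilon^{d-1}<\lambda$. In the second case, a part of $Y_x$ of
positive measure satisfies $|y|>|x|+\varepsilon$. Consequently, if $h=0$ almost
everywhere on $\{|x|>r\}$, then the same holds on $\{|x|>r-\varepsilon\}$.
Starting from $r=d-1$, we get $h=0$ almost everywhere.
\end{proof}

\section{Applications: comparable pairs, crossings and nestings}

\subsection{Comparable pairs in grids}
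Take $\alpha=0$ and $\beta=1$, so that $T_n=[n]^d$, and write $\varphi_d$ for
$\varphi$. Only $O(n^{2d-1})$ comparable pairs of $[n]^d$ are not ascents. By
Theorem~\ref{thm:limit}, the least number of comparable pairs in a subset of
$[n]^d$ of density $\delta$ is therefore $(\varphi_d(\delta)+o(1))n^{2d}$.

At high density the balanced band can be written down. For $0<z\leq1$, let
\[
\kappa(z)=1-z\sum_{j=0}^{d-1}\frac{(-\log z)^j}{j!}
\]
be the volume of $\{p\in[0,1]^d:p_1\cdots p_d>z\}$.

\begin{cor}\label{cor:hyp}
For $\frac12\leq z<1$, the balanced band of volume $\delta=1-2\kappa(z)$ is
\[
B_z=\Big\{p\in[0,1]^d:\ \prod_ip_i\leq z,\ \prod_i(1-p_i)\leq z\Big\},
\]
and $\varphi_d(\delta)=2^{-d}\big(1-2\kappa(z^2)\big)+\kappa(z)^2$.
\end{cor}

\begin{proof}
The region $B_z$ is the cube minus an upper corner $C^+\subseteq[z,1]^d$ and a
lower corner $C^-\subseteq[0,1-z]^d$, each of volume $\kappa(z)$. Suppose
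$\prod p_i=z$. The box below $p$ has volume $z$ and misses $C^+$. It contains
$C^-$, because every $p_i\geq z\geq1-z$. So the part of $B_z$ below $p$ has
volume $\lambda=z-\kappa(z)$. Every other point of the upper boundary of $B_z$
lies below such a point $p$. This gives the first line of \eqref{eq:bal}, and
the second follows by central symmetry.

A pair $p\leq q$ lies in $B_z$ if and only if $p\notin C^-$ and $q\notin C^+$.
The set of all pairs $p\leq q$ in the cube has measure $2^{-d}$. Hence
\[
J=2^{-d}-2\int_{C^+}q_1\cdots q_d\,dq+\kappa(z)^2.
\]
Taking the $q_i^2$ as new variables shows that the integral equals
$2^{-d}\kappa(z^2)$.
\end{proof}

The next result shows that the analogue of Kleitman's theorem fails by a
constant factor at every density.

\begin{cor}
Let $d\geq2$ and $0<\delta<1$. There is $c>1$ such that, for large $n$, the
$\lfloor\delta n^d\rfloor$ points of $[n]^d$ closest to the middle rank contain
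at least $c$ times the minimum number of comparable pairs.
\end{cor}

\begin{proof}
After scaling, these sets converge to a slab
$\{p:\frac d2-w<|p|<\frac d2+w\}$ with $0<w<\frac d2$. By
Theorem~\ref{thm:limit}, it suffices to show that this band is not balanced. If
it were, the function
\[
V(p)=\vol\{v:\ 0\leq v\leq p,\ |v|<2w\}
\]
would be constant on the set of $p\in(0,1)^d$ with $|p|=\frac d2+w$.

Choose such a $p$ with $p_1=\cdots=p_{d-1}$ and with $p_d$ slightly larger than
$(w+1-\frac d2)_+$. Then $p_d<p_1$ and $p_d<2w$. The derivative
$\partial V/\partial p_i$ is the $(d-1)$-dimensional volume of the face
$v_i=p_i$. Put $v'=(v_2,\ldots,v_{d-1})$, where $0\leq v_i\leq p_i$. The faces
for $i=d$ and $i=1$ are
\begin{align*}
&\{(t,v'):\ 0\leq t\leq p_1,\ t+|v'|<2w-p_d\},\\
&\{(t,v'):\ 0\leq t\leq p_d,\ t+|v'|<2w-p_1\}.
\end{align*}
The first is a convex set with nonempty interior. It contains the second, and
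it reaches strictly larger values of $t$. Hence
$\partial V/\partial p_d>\partial V/\partial p_1$, and $V$ is not constant on
the hyperplane.
\end{proof}

\subsection{Two-layer drawings}
Place $s$ vertices on one line and $t$ vertices on a parallel line, and join
them by $m$ straight edges. The least possible number of crossings is
$\mu(T,m)$ for the $s\times t$ rectangle $T$, so it is given exactly by
\eqref{eq:main}.

For $s=t=n$ and $m\sim\delta n^2$, this number is
$(\varphi_2(\delta)+o(1))n^4$. Corollary~\ref{cor:hyp} covers the range
$\log2\leq\delta<1$. There the optimal band is a square with two corners cut
off by hyperbolas, and
\begin{align*}
\delta&=2z-1-2z\log z,\\
\varphi_2(\delta)&=\frac{z^2}2-\frac14-z^2\log z+(1-z+z\log z)^2
\qquad\big(\tfrac12\leq z<1\big).
\end{align*}
For instance $\varphi_2(\log2)=0.0718\ldots$, while the expression
$\delta^3/6$ from the sparse range gives $0.0555\ldots$ at this density.

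\subsection{Nestings in graphs}
We prove Theorem~\ref{thm:nest} by a separate induction, which works for every
$k$. It deletes the outermost edge at each vertex. This device is familiar from
Perles' bound for zigzag paths in convex geometric graphs (see~\cite{Fu}); here
we use it to count.

\begin{proof}[Proof of Theorem~\ref{thm:nest}]
A \emph{$t$-zigzag} of $G$ is a sequence $e_1,\ldots,e_t$ of edges of $G$, each
obtained from the previous one by moving one endpoint outwards, where the left
and right endpoints are moved alternately. It is a \emph{right} (resp.,
\emph{left}) zigzag if the last endpoint moved is the right (resp., left) one.
A single edge is of both kinds. Put
\[
f_t(n,m)=\sum_{r=1}^m\binom{\ell_r-1}{t-1},
\]
with $f_t(n,m)=0$ for $m\leq0$. The list of lengths for $n$ consists of $n-1$
ones, followed by the list for $n-1$ with every term increased by $1$. For
$t\geq2$ and $m'=m-n+1$, Pascal's rule therefore gives
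\begin{equation}\label{eq:pascal}
f_t(n,m)=f_t(n-1,m')+f_{t-1}(n-1,m').
\end{equation}

We claim that a graph $G$ on $[n]$ with at least $m$ edges has at least
$f_t(n,m)$ $t$-zigzags of each kind. We use induction on $n$, the cases $n=1$
and $t=1$ being clear. By reflection it is enough to count right zigzags.

For each vertex $i$, delete the longest edge with left endpoint $i$, if there
is one. The remaining graph $G'$ has at least $m'$ edges. None of them ends at
$n$, so $G'$ is a graph on $[n-1]$. Every right $t$-zigzag of $G'$ is one of
$G$. Every left $(t-1)$-zigzag of $G'$, with last edge $(i,j)$, extends to a
right $t$-zigzag of $G$ by the edge deleted at $i$. All these zigzags are
distinct, so the claim follows from \eqref{eq:pascal}.

In a right $(2k-1)$-zigzag, the edges $e_1,e_3,\ldots,e_{2k-1}$ form a
$k$-nesting, and they determine the zigzag. Hence
$\nest_k(G)\geq f_{2k-1}(n,m)$.

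Finally, suppose that $G$ consists of $m$ shortest edges. Then $G$ contains all
the pairs lying strictly inside any of its edges. An edge of length $\ell$ is
thus the outermost edge of exactly $\binom{\ell-1}{2k-2}$ $k$-nestings, and
equality holds.
\end{proof}

For $n\geq2k-1$, the bound vanishes exactly when $m\leq(k-1)(2n-2k+1)$. This is
the known maximum number of edges of a graph with no $k$-nesting~\cite{DW}.

\section{Concluding remarks}

\subsection{}
Theorem~\ref{thm:main} covers all Ferrers shapes, but it does not cover all
moon polyominoes. In a general moon polyomino, a pair of $1$'s is an ascent
only if its rectangle lies in the shape, and translating the holes does not
preserve this condition.

The main missing case is the reflected triangle, where ascents are the
crossings of a graph on $[n]$. Its minimum differs from the one in
Theorem~\ref{thm:nest}. For $n=5$ and $m=9$, the minimum number of $2$-nestings
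is $2$. The minimum number of crossings is $3$, since $K_5$ has five crossings
and each edge takes part in at most two.

\begin{problem}
Determine the minimum number of ascents over the $01$-fillings with $m$ ones of
an arbitrary moon polyomino.
\end{problem}

\subsection{}
For chains of length $k\geq3$, the analogue of \eqref{eq:incl} has terms
involving several holes together with other cells, and our concavity argument
no longer applies. By Theorem~\ref{thm:nest}, the following question has a
positive answer for the triangular shape.

\begin{problem}
Let $T$ be a planar skew shape and $k\geq3$. Among the fillings of $T$ with $m$
ones, is the minimum number of North-East chains of length $k$ always attained
by a skew shape?
\end{problem}

\end{document}
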